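\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\br{\mathbb R}
\def\bc{\mathbb C}
\def\bz{\mathbb Z}
\def\fr{\mathfrak}
\def\cF{\mathcal F}
\def\cO{\mathcal O}
\def\Qb{\overline{Q}}
\def\mand{\quad\mbox{and}\quad}
\def\Ad{{\rm Ad}}
\def\ad{{\rm ad}}
\def\op{{\rm op}}
\def\reg{{\rm reg}}

\begin{document}

\title[All components of the Gindikin-Matsuki sets]{All connected components of the Gindikin-Matsuki sets of orbits on flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
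Let $S$ be a $K_\bc$-orbit on a flag manifold $G_\bc/P$ and $S'$ the dual $G_\br$-orbit. Gindikin and Matsuki introduced the set $C(S)$ of all $x\in G_\bc$ for which $xS\cap S'$ is non-empty and compact. Its identity component is known to be the Akhiezer-Gindikin domain $D$ if $S\ne G_\bc/P$ is of nonholomorphic type. We determine the whole set $C(S)$ for every $G_\br$, $P$ and $S$. For simple $G_\br$ of non-Hermitian type it is $DN_S$, where $N_S$ is the stabilizer of $S$ in the normalizer of $K_\bc$. For Hermitian type the same formula holds for the orbits of nonholomorphic type, except for an explicit list of orbits which have one or two further components.
\end{abstract}

\maketitle

\section{Introduction}

Let $G_\br$ be a connected real form of a connected complex semisimple Lie group $G_\bc$. Fix a maximal compact subgroup $K$ of $G_\br$, with complexification $K_\bc\subset G_\bc$ and Cartan decomposition $\fr g_\br=\fr k\oplus\fr m$. By Matsuki duality (\cite{M4}), for each $K_\bc$-orbit $S$ on a flag manifold $X=G_\bc/P$ exactly one $G_\br$-orbit $S'$ meets $S$ in a non-empty compact set. Gindikin and Matsuki (\cite{GM1}) studied the translates of $S$ which keep this property, that is, the set
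$$C(S)=\{x\in G_\bc\mid xS\cap S'\mbox{ is non-empty and compact}\}.$$
It is left $G_\br$-invariant and right $K_\bc$-invariant. They compared it with the Akhiezer-Gindikin domain (\cite{AG})
$$D=G_\br(\exp\fr t^+)K_\bc,\qquad \fr t^+=\{Y\in\fr t\mid |\alpha(Y)|<\pi/2\mbox{ for all }\alpha\in\Sigma\}.$$
Here $\fr t$ is a maximal abelian subspace of $i\fr m$ and $\Sigma$ is its restricted root system.

If $G_\br$ is simple and of Hermitian type, then $\fr m_\bc=\fr n\oplus\overline{\fr n}$ with abelian $K_\bc$-invariant subalgebras $\fr n$ and $\overline{\fr n}$, and we have the maximal parabolic subgroups $Q=K_\bc\exp\fr n$ and $\Qb$. (The bar is the conjugation with respect to $G_\br$.) The closed $Q$-orbit and the closed $\Qb$-orbit on $X$ are the $K_\bc$-orbits of \emph{holomorphic type}. Every other $K_\bc$-orbit, and every $K_\bc$-orbit in the non-Hermitian case, is of \emph{nonholomorphic type}.

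\begin{conjecture}[\cite{GM1} Conjectures 1.6 and 1.3]\label{conj}
{\rm (i)} If $S\ne X$ is of nonholomorphic type, then the identity component $C(S)_0$ of $C(S)$ equals $D$.

{\rm (ii)} The intersection of the sets $C(S)$ over all $P$ and all $S$ equals $DZ$, where $Z$ is the center of $G_\bc$.
\end{conjecture}

Part (i) is a theorem. The inclusion
\begin{equation}\label{DC}
D\subset C(S)\quad\mbox{for every }S
\end{equation}
comes from \cite{H} or \cite{M6}, combined with \cite{GM1} Propositions 8.1 and 8.3. The inclusion $C(S)_0\subset D$ is due to Wolf and Zierau (\cite{WZ1,WZ2}) and to Fels and Huckleberry (\cite{FH}) for closed orbits, and to Barchini (\cite{B}) and Matsuki (\cite{M7}) for open orbits. Matsuki settled the remaining orbits in \cite{M8} (non-Hermitian type) and \cite{M9} (Hermitian type). See also \cite{HN,Nt}. Part (ii) is established in \cite{GM1} for the classical groups, and many examples are computed there.

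These general results on $C(S)$ describe only its identity component. The proofs in \cite{M7,M8,M9}, for instance, show that $C(S)$ misses the boundary of $D$, and give no information outside the closure $D^{cl}$. But $C(S)$ is often disconnected: for $G_\br=SU(1,1)$ and the open orbit on $P^1(\bc)$ it has four components.

In this paper we determine $C(S)$ itself. Let $N$ be the normalizer of $K_\bc$ in $G_\bc$. The group $N/K_\bc$ is finite and permutes the $K_\bc$-orbits on $X$. Put
$$N_S=\{n\in N\mid nS=S\}.$$
If $G_\bc$ is simply connected, then $X$, $S$, $S'$ and $C(S)$ are products over the simple factors of $G_\br$, and in general $C(S)$ is the image of the corresponding set in the universal cover. Also $C(X)=G_\bc$ when $X$ is a single orbit. So it is enough to consider a noncompact simple $G_\br$ and $S\ne X$.

\begin{theorem}\label{thmA}
Let $G_\br$ be simple and of non-Hermitian type. Then
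$$C(S)=DN_S$$
for every $K_\bc$-orbit $S\ne X$ on every flag manifold $X$.
\end{theorem}

Now let $G_\br$ be simple and of Hermitian type. Then
\begin{equation}\label{DQ}
D=G_\br Q\cap G_\br\Qb
\end{equation}
(\cite{BHH} Section 3, \cite{GM1} Proposition 2.2). Let $w\in\exp\fr t$ represent the product of the reflections in a maximal strongly orthogonal system of long noncompact roots (see Section 4). Define two more domains in $G_\bc$ by
$$E_+=G_\br Q\cap G_\br w\Qb\mand E_-=G_\br wQ\cap G_\br\Qb.$$

\begin{definition}\label{special}
A non-closed $K_\bc$-orbit $S$ is \emph{$Q$-special} if it is dense in the $Q$-orbit $QS$ and the unique closed $K_\bc$-orbit $F$ in $QS$ satisfies one of the following conditions.

(a) $F$ is a point.

(b) $\fr g_\br\cong\fr{su}(p,q)$ with $p\ge q\ge2$, and the factor $\fr{sl}(p,\bc)$ of $\fr k_\bc$ acts trivially on $F$. (If $p=q$, this may be either of the two factors.)

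(c) $\fr g_\br\cong\fr{so}^*(4n)$ with $n\ge3$, and $F$ is the space of lines or of hyperplanes in $\bc^{2n}$.

(d) $\fr g_\br\cong\fr{so}(2,2n)$ with $n\ge3$, and $F$ is one of the two families of maximal isotropic subspaces of $\bc^{2n}$.

\noindent We define \emph{$\Qb$-special} orbits in the same way. Let $E_S$ be the union of $E_+$, if $S$ is $Q$-special, and of $E_-$, if $S$ is $\Qb$-special. Thus $E_S=\emptyset$ if $S$ is neither.
\end{definition}

\begin{theorem}\label{thmB}
Let $G_\br$ be simple and of Hermitian type, and let $S\ne X$ be a $K_\bc$-orbit on a flag manifold $X$.

{\rm (i)} If $S$ is the closed $Q$-orbit, then $C(S)=G_\br Q$. If $S$ is the closed $\Qb$-orbit, then $C(S)=G_\br\Qb$.

{\rm (ii)} If $S$ is of nonholomorphic type, then $C(S)=DN_S\sqcup E_S$.
\end{theorem}

\begin{remark}
(i) Put $T=\exp\fr t$. We have $N=(T\cap N)K_\bc$ by \eqref{N} below, and $D\cap T=(\exp\fr t^+)(T\cap K_\bc)$ by \cite{M7} Lemma 2.3. So the domains $Dn$ for $n\in N/K_\bc$ are disjoint, and $DN_S$ has exactly $|N_S/K_\bc|$ components. In particular the two theorems contain Conjecture \ref{conj} (i). Our proofs use \eqref{DC} and \eqref{DQ}, but no known case of $C(S)_0\subset D$.

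(ii) Let $G_\br=SL(n,\br)$ with $n\ge3$ and let $S$ be the quadric in $P^{n-1}(\bc)$. Theorem \ref{thmA} then says that a nondegenerate complex quadratic form without nontrivial real zeros has a scalar multiple with positive definite real part. This is the classical theorem of Finsler and Calabi. Our use of the fundamental group in Section 3 has its prototype in Calabi's proof (\cite{C}).
\end{remark}

\begin{corollary}\label{cor}
Let $G_\br$ be simple and noncompact.

{\rm (i)} $C(S)$ is open in $G_\bc$ for every $S$.

{\rm (ii)} If $S$ is closed, then the set of all translates $xS$ contained in $S'$ is connected. So there is no need to pass to a component in the definition of the cycle space of Wells and Wolf {\rm (\cite{WW})}.

{\rm (iii)} If $S$ is a closed orbit of nonholomorphic type on the full flag manifold, then $C(S)=DZ$.

{\rm (iv)} Conjecture {\rm \ref{conj} (ii)} is true.

\noindent By taking products, {\rm (i)}, {\rm (ii)} and {\rm (iv)} hold for every semisimple $G_\br$.
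\end{corollary}

\begin{proof}
Assertion (i) is immediate from the theorems. In (ii) we may assume $S\ne X$. Then the set in question is the image of $D$, $G_\br Q$ or $G_\br\Qb$ under $x\mapsto xS$.

For (iii), let $n\in N_S$ and let $\theta$ be the holomorphic involution defining $K_\bc$. After multiplying $n$ by an element of $K_\bc$, we may assume that it lies in the $\theta$-stable Borel subgroup $B$ fixing a point of $S$, and that it normalizes a maximal torus of $B\cap K_\bc$. The centralizer $J$ of this torus is a $\theta$-stable maximal torus of $B$, so $n\in N_B(J)=J$. The simple roots form a basis of the character group of $\Ad(J)$ which is permuted by $\theta$. Hence the group of $\theta$-fixed elements of $\Ad(J)$ is connected. It contains $\Ad(n)$, and therefore $n\in ZK_\bc$.

By \eqref{DC} every $C(S)$ contains $DZ$. So (iv) follows from (iii) in the non-Hermitian case, and from Theorem \ref{thmB} (i) and \eqref{DQ} in the Hermitian case.
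\end{proof}

In Section 2 we show that every $x\in C(S)$ moves some $K_\bc$-invariant hypersurface of the full flag manifold off the closed $G_\br$-orbit. In Section 3 we study this condition by means of winding numbers and prove Theorem \ref{thmA}. Sections 4 and 5 treat the Hermitian case, and Section 6 gives two examples for $SU(2,2)$. From now on $G_\bc$ is simply connected and $G_\br$ is simple and noncompact.

\section{Compact intersections and hypersurfaces}

We recall the properties of the duality which we need (\cite{M2,M3,M4}). It commutes with the projections between flag manifolds, the set $S\cap S'$ is a single $K$-orbit, and for two $K_\bc$-orbits $R,S$ on $X$ we have
\begin{equation}\label{closure}
S\subset R^{cl}\Longleftrightarrow R'\subset{S'}^{cl}\Longleftrightarrow R\cap S'\ne\emptyset.
\end{equation}

Let $\cF=G_\bc/B$ be the full flag manifold and $\pi:\cF\to X$ the projection. Let $S_\op$ be the open $K_\bc$-orbit on $\cF$, so that $S'_\op$ is the closed $G_\br$-orbit. For a simple root $\alpha$ let $P_\alpha\supset B$ be the corresponding parabolic subgroup of semisimple rank one. We call the fibers of $\cF\to G_\bc/P_\alpha$ \emph{$\alpha$-lines}. For $A\subset\cF$ we write $AP_\alpha$ for the union of the $\alpha$-lines which meet $A$.

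Let $R$ be a $K_\bc$-orbit on $\cF$ with $\dim RP_\alpha=\dim R+1$, and let $R_1$ be the dense orbit in $RP_\alpha$. Then $R'$ is open and $R_1'$ is closed in $R'P_\alpha=R'_1P_\alpha$. For $\alpha$-lines $l\subset RP_\alpha$ and $l'\subset R'P_\alpha$ there are three possibilities (\cite{V} Lemma 5.1, \cite{M3} Lemma 3; see also \cite{M8} Section 2):
\begin{equation}\label{table}
\begin{array}{c|c|c}
R\cap l & R'\cap l' & R'_1\cap l'\\ \hline
\mbox{one point} & \bc & \mbox{one point}\\
\mbox{one point} & \mbox{one open disc} & \mbox{a circle}\\
\mbox{two points} & \mbox{two open discs} & \mbox{a circle}
\end{array}
\end{equation}

Let $S$ be a $K_\bc$-orbit of codimension $m$ on $X$, and let $S_0$ be the dense orbit in $\pi^{-1}(S)$. We call simple roots $\alpha_1,\ldots,\alpha_m$ a \emph{raising sequence} for $S$ if $S_0^{cl}P_{\alpha_1}\cdots P_{\alpha_m}=\cF$. Then $S_0^{cl}P_{\alpha_1}\cdots P_{\alpha_k}$ is the closure of an orbit $S_k$ of codimension $m-k$. Raising sequences exist, because no non-empty proper subset of $\cF$ is stable under all the $P_\alpha$ (\cite{GM2} Lemma 2).

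By a \emph{hypersurface} we always mean the closure of a $K_\bc$-orbit of codimension one on $\cF$. For a hypersurface $H$ put
$$\Omega(H)=\{x\in G_\bc\mid xH\cap S'_\op=\emptyset\}.$$
Finally, let $C^*(S)$ be the set of $x$ such that $xS^{cl}\cap S'$ has a non-empty compact relatively open subset. Clearly $C(S)\subset C^*(S)$.

For $x\in C(S)\cap D^{cl}$, a statement like the next one is obtained in \cite{M8} Theorem 1.4 from a connectedness argument. To remove the hypothesis $x\in D^{cl}$ we count points instead. The count is modeled on the Schubert slices of Huckleberry and Wolf (\cite{HW}, cf.\ \cite{HN}).

\begin{proposition}\label{count}
Let $x\in C^*(S)$ and let $\alpha_1,\ldots,\alpha_m$ be a raising sequence for $S$. Then
$$\emptyset\ne xS_k^{cl}\cap S'_\op P_{\alpha_m}\cdots P_{\alpha_{k+1}}\subset S'_k\qquad(k=0,\ldots,m).$$
In particular, if $m\ge1$, then $H=S_{m-1}^{cl}$ satisfies $x\in\Omega(H)$ and $xH\cap S'_{m-1}\ne\emptyset$.
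\end{proposition}

\begin{proof}
Let $A$ be a non-empty compact open subset of $xS^{cl}\cap S'$. The orbit $S'_0$ maps onto $S'$, and it is closed in $\pi^{-1}(S')$ by \eqref{closure}. So $A_0=\pi^{-1}(A)\cap S'_0$ is a non-empty compact open subset of $xS_0^{cl}\cap S'_0$.

Call $(y_0,\ldots,y_m)\in\cF^{m+1}$ a chain if $y_{k-1}$ and $y_k$ lie on a common $\alpha_k$-line for each $k$. Consider the sets of chains
$$\Gamma=\{y_0\in xS_0^{cl}\},\qquad\Gamma'=\{y_k\in S'_k\mbox{ for all }k\},\qquad\Gamma_A=\Gamma'\cap\{y_0\in A_0\},$$
and define $\mu:\Gamma\to\cF$ by $\mu(y_0,\ldots,y_m)=y_m$. The intersection in the proposition is the set of $k$-th coordinates of the chains in $\mu^{-1}(S'_\op)$. So it suffices to prove
\begin{equation}\label{goal}
\mu^{-1}(S'_\op)=\Gamma_A\ne\emptyset.
\end{equation}
Let $d_k\in\{1,2\}$ be the number of points in the first column of \eqref{table} for $(R,\alpha)=(S_{k-1},\alpha_k)$, and put $d=d_1\cdots d_m$.

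\emph{Step 1.} The variety $\Gamma$ is an iterated $P^1(\bc)$-bundle over $xS_0^{cl}$. So it is irreducible and projective, of the same dimension as $\cF$. The $\alpha_k$-line through a point of $S_k$ meets $S_{k-1}^{cl}$ in $d_k$ points, all in $S_{k-1}$, because $S_{k-1}$ is closed in $S_{k-1}P_{\alpha_k}$. Hence $\mu$ has degree $d$. Since $\cF$ is normal, the Stein factorization shows that \emph{every fiber of $\mu$ has at most $d$ connected components}.

\emph{Step 2.} Every $\alpha_k$-line meeting $S'_{k-1}$ meets $S'_k$, and $S'_k$ is closed in $S'_{k-1}P_{\alpha_k}$. By induction on $k$ it follows that $\Gamma_A$ is non-empty and compact. It is also open in $\mu^{-1}(S'_\op)$. Indeed, $S'_{k-1}$ is open in $S'_kP_{\alpha_k}$. So a chain in $\mu^{-1}(S'_\op)$ close to a given chain in $\Gamma_A$ satisfies successively $y_{m-1}\in S'_{m-1},\ldots,y_0\in S'_0$, and finally $y_0\in A_0$.

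Let $z\in S'_\op$. We have just seen that $\Gamma_A\cap\mu^{-1}(z)$ is a union of connected components of $\mu^{-1}(z)$, so it is a projective variety. On it we have $y_{k-1}\ne y_k$ for every $k$. Its projection to the coordinate $y_{m-1}$ is a closed subvariety of a line which misses the point $z$, and so is finite. Repeating this argument for $y_{m-2},\ldots,y_0$, we see that $\Gamma_A\cap\mu^{-1}(z)$ is finite. Thus every point of $\Gamma_A$ is isolated in its fiber. A holomorphic map from a pure dimensional complex space to a manifold of the same dimension is open near such a point (\cite{GR} Chapter 3). Hence $\mu:\Gamma_A\to S'_\op$ is an open map.

\emph{Step 3.} By the last column of \eqref{table}, $\Gamma'$ is an iterated fiber bundle over $S'_0$ with connected fibers, so it is connected. Fix $z\in S'_\op$, with stabilizer $L$ in $G_\br$. By the middle column, $\Gamma'_z=\Gamma'\cap\{y_m=z\}$ is an iterated fiber bundle whose successive fibers consist of $d_m,\ldots,d_1$ contractible components. So $\Gamma'_z$ has exactly $d$ components. Since $\Gamma'=G_\br\times_L\Gamma'_z$, the space
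$$\widehat\Gamma=G_\br\times_L\pi_0(\Gamma'_z)$$
is a connected $d$-sheeted covering of $S'_\op$. By Step 2 the natural map $\Gamma_A\to\widehat\Gamma$ is open and has a non-empty compact image. Therefore it is surjective.

Thus for every $z\in S'_\op$ the fiber $\mu^{-1}(z)$ has at least $d$ isolated points in $\Gamma_A$. By Step 1 it has no other points. This proves \eqref{goal}.
\end{proof}

\begin{lemma}\label{open}
If $S\ne X$ is open, then $C(S)\subset\Omega(H)$ for some hypersurface $H$.
\end{lemma}

\begin{proof}
Let $R$ be an orbit in $\cF-\pi^{-1}(S)$ of minimal codimension $m\ge1$. Take a raising sequence for $R$ and put $H=R^{cl}P_{\alpha_1}\cdots P_{\alpha_{m-1}}$. The orbits in $S_\op P_{\alpha_{m-1}}\cdots P_{\alpha_1}$ have codimension less than $m$, so they lie in $\pi^{-1}(S)$. By the duality,
$$S'_\op P_{\alpha_{m-1}}\cdots P_{\alpha_1}\subset\pi^{-1}(S').$$
If $x\in C(S)$, then $S'\subset xS$ because $S'$ is connected. So the left hand side does not meet $xR^{cl}$. This means that $xH\cap S'_\op=\emptyset$.
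\end{proof}

\begin{lemma}\label{NS}
$C(S)\cap DN=DN_S$ for every $S$.
\end{lemma}

\begin{proof}
By \eqref{DC} we have $DN_S\subset C(S)$. Conversely let $xn\in C(S)$ with $x\in D$ and $n\in N$. The orbit $R=nS$ has the same codimension $m$ as $S$, and $xR_0^{cl}\cap S'_0\ne\emptyset$. Take a raising sequence for $S$. Since $S'_0\subset S'_\op P_{\alpha_m}\cdots P_{\alpha_1}$, the set $xR_0^{cl}P_{\alpha_1}\cdots P_{\alpha_m}$ meets $S'_\op$. But $S'_\op\subset xS_\op$ by \eqref{DC}. So the sequence is also a raising sequence for $R$. Proposition \ref{count} for $x\in C(R)$ and $k=0$ gives $xR_0^{cl}\cap S'_0\subset R'_0$. Hence $R_0=S_0$ and $n\in N_S$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}

Let $U$ be the compact real form of $G_\bc$ with Lie algebra $\fr u=\fr k\oplus i\fr m$. Then $U=KTK$. We regard $\Sigma$ as the root system of $\fr a=i\fr t\subset\fr m$. It is irreducible. Let $W$ be its Weyl group, and write $t^\alpha=e^{\alpha(Y)}$ for $t=\exp Y\in T$. An element $n$ lies in $N$ if and only if $\Ad(n)$ commutes with $\theta$. So the polar decomposition and $U=KTK$ give
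\begin{equation}\label{N}
N=(T\cap N)K_\bc,\qquad T\cap N=\{t\in T\mid t^{2\alpha}=1\mbox{ for all }\alpha\in\Sigma\}.
\end{equation}
The group $T\cap N$ also normalizes $G_\br$, since $\overline t=t^{-1}\in tZ$ for its elements.

Choose $B$ so that it contains the solvable factor of an Iwasawa decomposition of $G_\br$ for $\fr a$. Then $eB\in S_\op$ and $S'_\op=G_\br B/B=KB/B$. Let $H$ be a hypersurface. By the Borel-Weil theorem,
$$H=\{gB\mid\langle u,gv\rangle=0\},$$
where $v$ is a highest weight vector of a nontrivial irreducible $G_\bc$-module $V$ and $u\in V^*$ is a $K_\bc$-eigenvector. We have $\langle u,v\rangle\ne0$. The weight $\lambda\in\fr a^*$ of $v$ is nonzero, because $\fr g_\br$ acts faithfully on $V$. Put
$$f_x(g)=\langle xu,gv\rangle\qquad(x,g\in G_\bc).$$
Then $x\in\Omega(H)$ if and only if $f_x$ has no zero on $G_\br$. Let $\Omega^0(H)$ be the set of $x\in\Omega(H)$ for which $f_x$ has a continuous logarithm on $G_\br$. By the Iwasawa decomposition, $G_\br$ may be replaced by $K$ in both conditions. So $\Omega^0(H)$ is open, left $G_\br$-invariant and right $K_\bc$-invariant.

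For $\alpha\in\Sigma$, a root vector in $\fr g_\br$ gives a homomorphism $\varphi_\alpha:SL(2,\bc)\to G_\bc$. It maps $SL(2,\br)$ into $G_\br$ and $SO(2)$ into $K$, and its differential maps ${\rm diag}(1,-1)$ to the coroot $\alpha^\vee\in\fr a$. Put
$$k_\alpha(s)=\varphi_\alpha\begin{pmatrix}\cos s&-\sin s\\ \sin s&\cos s\end{pmatrix}.$$
Then $k_\alpha(\pi/2)$ represents the reflection $w_\alpha\in W$. Since $\Sigma$ is irreducible,
\begin{equation}\label{span}
\mbox{for each $\alpha\in\Sigma$ there is an $n\in N_K(\fr a)$ with }(n\lambda)(\alpha^\vee)>0.
\end{equation}

\begin{lemma}\label{rankone}
Let $t\in T$, $\alpha\in\Sigma$ and $n\in N_K(\fr a)$, and suppose $r=(n\lambda)(\alpha^\vee)\ge0$. Then $f_t(n)\ne0$, and the following hold.

{\rm (i)} If $r>0$ and $t^{2\alpha}=-1$, then $f_t$ vanishes at one of the points $k_\alpha(\pm\pi/4)n$. Consequently every $t\in T\cap\Omega(H)$ satisfies $t^{2\gamma}\ne-1$ for all $\gamma\in\Sigma$.

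{\rm (ii)} If $u$ is $K_\bc$-fixed, then $r$ is even and
$$f_t(k_\alpha(s)n)=f_t(n)(\cos^2s+t^{2\alpha}\sin^2s)^{r/2}.$$
\end{lemma}

\begin{proof}
The number $f_t(n)$ is a nonzero multiple of $\langle u,v\rangle$. Since $n\lambda$ is an extremal weight, $nv$ is a highest weight vector of weight $r$ for $\varphi_\alpha$. So $\langle u,\varphi_\alpha(g)nv\rangle$ is a homogeneous polynomial of degree $r$ in the first column ${}^t(a,c)$ of $g$. Being an eigenfunction of $SO(2)$, it is a multiple of $(a+ic)^p(a-ic)^q$ with $p+q=r$. If $u$ is fixed, then $p=q$. Write $t$ as the product of a diagonal element of $\varphi_\alpha(SL(2,\bc))$ and an element of $\exp(\ker\alpha)$, which commutes with this subgroup. We obtain
$$f_t(k_\alpha(s)n)=f_t(n)(\cos s+it^\alpha\sin s)^p(\cos s-it^\alpha\sin s)^q.$$
Together with \eqref{span} this gives both assertions.
\end{proof}

\begin{proposition}\label{winding}
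If $u$ is $K_\bc$-fixed, then $\Omega^0(H)\subset DN$.
\end{proposition}

\begin{proof}
Let $x\in\Omega^0(H)$. We may replace $x$ by any element of $G_\br xK_\bc$.

\emph{Step 1: a normal form.} Give $V$ a $U$-invariant norm. Since $K$ is compact and $G_\br v=\br_{>0}Kv$, there is a $c>0$ such that $|f_x(g)|\ge c\|gv\|$ on $G_\br$. Hence
$$\|g^{-1}xu\|\,\|v\|\ge|f_x(gk)|\ge c\|gkv\|\qquad(g\in G_\br,\ k\in K).$$
As $Kv$ spans $V$, the number $\|g^{-1}xu\|$ is at least a positive constant times the operator norm of $g$ on $V$. The homomorphism $G_\br\to SL(V)$ has finite kernel and closed image, so $g\mapsto gxu$ is a proper map on $G_\br$. It follows that $G_\br xK_\bc$ is closed in $G_\bc$. Indeed, if $g_jxk_j$ converges, then $g_jxu$ is bounded, so $g_j$ and $k_j$ converge along a subsequence.

We may therefore assume that $x=(\exp Y)h$, with $Y\in i\fr u=i\fr k\oplus\fr m$ and $h\in U$, has minimal $\|Y\|$ in its double coset. Here $\|Y\|$ is the distance from $eU$ to $xU$ in $G_\bc/U$. Its first variation under $\exp\fr m$ on the left and $\exp i\fr k$ on the right gives $Y\perp\fr m$ and $\Ad(h)^{-1}Y\perp i\fr k$. Since $U=KTK$, we may also assume $h=t\in T$. Then $Y\in i\fr k\cap\Ad(t)\fr m$. Thus
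$$x=\exp(-i\eta)\,t,\qquad\eta\in\fr k,\qquad\Ad(t^2)\eta=-\eta.$$
(This is the polar form of a semisimple element in the sense of \cite{M5}.)

\emph{Step 2: $\eta=0$.} Suppose $\eta\ne0$. The closure of $\exp\br\eta$ is a torus in $K$, and $\Ad(t^2)=-1$ on its Lie algebra. As $\Omega^0(H)$ is open, we may move $\eta$ slightly in this Lie algebra and assume that $\exp\tau\eta=e$ for some $\tau>0$. Since $-1$ is an eigenvalue of $\Ad(t^2)$, there is an $\alpha\in\Sigma$ with $t^{2\alpha}=-1$. Choose $n$ as in \eqref{span}.

Let $\fr g_1$ be the set of elements of $\fr g_\br$ fixed by $\Ad(t^4)$. It is the sum of $\fr z_{\fr k}(\fr a)\oplus\fr a$ and of the root spaces for the roots $\gamma$ with $t^{2\gamma}=\pm1$. Its analytic subgroup $G_1$ contains $\exp\br\eta$ and $k_\alpha(\br)$. For a root vector $X_\gamma\in\fr g_1$, the element $X_\gamma+t^{-2\gamma}\theta X_\gamma$ lies in $\fr g_1\cap\Ad(t)\fr k_\bc$. Hence
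$$\fr g_1=(\fr g_1\cap\Ad(t)\fr k_\bc)+\fr a+\fr g_1^+,$$
where $\fr g_1^+$ is the sum of the root spaces in $\fr g_1$ for the positive system $n\Sigma^+$. The first summand annihilates $tu$, the third annihilates $nv$, and $\fr a$ acts on $nv$ by real scalars. So $f_t(gn)/f_t(n)$ is real for $g\in G_1$ near $e$. By analyticity it is real on all of $G_1$.

Now consider the entire function
$$\Phi(\zeta)=f_t\bigl(\exp(\zeta\eta)\,k_\alpha(\pi/4)\,n\bigr)/f_t(n).$$
It has period $\tau$ and satisfies $\Phi(\overline\zeta)=\overline{\Phi(\zeta)}$. For real $s$ we have
$$\Phi(s+i)=f_x\bigl(\exp(s\eta)\,k_\alpha(\pi/4)\,n\bigr)/f_t(n).$$
Since $f_x$ has a continuous logarithm on $K$, the function $\Phi$ has no zero and has winding number zero on the circle ${\rm Im}\,\zeta=1$ in $\bc/\tau\bz$. By reflection the same holds on ${\rm Im}\,\zeta=-1$. By the argument principle $\Phi$ has no zero between these circles. But $\Phi(0)=0$ by Lemma \ref{rankone} (ii), a contradiction.

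\emph{Step 3: $x=t$ lies in $DN$.} By Lemma \ref{rankone} (i) we can write
$$t^{2\alpha}=e^{2i\psi(\alpha)},\qquad|\psi(\alpha)|<\pi/2\qquad(\alpha\in\Sigma),$$
and $\psi(-\alpha)=-\psi(\alpha)$. We will show that $\psi$ is the restriction of a linear form.

Let $\vartheta:K\to\br$ be a continuous argument of $f_t$. The group $M=Z_K(\fr a)$ fixes $v$ by the Cartan-Helgason theorem (\cite{He} Chapter V, Theorem 4.1). So for $m\in M$ the difference $\vartheta(km)-\vartheta(k)\in2\pi\bz$ does not depend on $k$. It defines a continuous homomorphism on the compact group $M$, and so it vanishes. Thus $\vartheta$ induces a function on $W=N_K(\fr a)/M$.

As $s$ goes from $0$ to $\pi/2$, the point $\cos^2s+t^{2\alpha}\sin^2s$ moves along the chord from $1$ to $e^{2i\psi(\alpha)}$, and its argument changes by $2\psi(\alpha)$. So Lemma \ref{rankone} (ii), applied to $\alpha$ or $-\alpha$, gives
$$\vartheta(w_\alpha\omega)-\vartheta(\omega)=(\omega\lambda)(\alpha^\vee)\,\psi(\alpha)\qquad(\omega\in W,\ \alpha\in\Sigma).$$
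Choose $Y\in\fr a$ with $\alpha(Y)=\psi(\alpha)$ for the simple roots $\alpha$ of $\Sigma$, and put $\vartheta_1(\omega)=\vartheta(\omega)+(\omega\lambda)(Y)$. Then
$$\vartheta_1(w_\alpha\omega)-\vartheta_1(\omega)=(\omega\lambda)(\alpha^\vee)\,(\psi(\alpha)-\alpha(Y)).$$
This vanishes for simple $\alpha$, so $\vartheta_1$ is constant. By \eqref{span} it follows that $\psi(\alpha)=\alpha(Y)$ for all $\alpha\in\Sigma$. Hence $iY\in\fr t^+$, and $\exp(-iY)\,t\in N$ by \eqref{N}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
In the non-Hermitian case $K$ is semisimple. So $u$ is $K_\bc$-fixed and $\pi_1(K)$ is finite. By Proposition \ref{winding} we get $\Omega(H)=\Omega^0(H)\subset DN$ for every hypersurface $H$. Proposition \ref{count} (for non-open $S$) and Lemma \ref{open} (for open $S$) give $C(S)\subset DN$. Now apply Lemma \ref{NS}.
\end{proof}

\section{Hypersurfaces in the Hermitian case}

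From now on $G_\br$ is of Hermitian type and of real rank $\ell$. We first recall some standard facts, for which we refer to \cite{W} and \cite{L}.

Let $\fr j$ be a maximal abelian subspace of $i\fr k$, let $\Delta$ be its root system, and let $\Delta_n^+$ be the set of roots in $\fr n$. Take strongly orthogonal long roots $\beta_1,\ldots,\beta_\ell\in\Delta^+_n$, and root vectors $X_j$ such that $h_j=[X_j,\overline{X_j}]$ is the coroot of $\beta_j$. Every other root in $\Delta_n^+$ takes the value $1$ on one or two of the $h_j$ and vanishes on the others. We may assume
$$T=\{t_1(s_1)\cdots t_\ell(s_\ell)\mid s_j\in\br\},\qquad t_j(s)=\exp s(X_j-\overline{X_j}).$$
The characters $t^\alpha$ are $e^{\pm2is_j}$ and $e^{i(\pm s_j\pm s_k)}$ ($j\ne k$), together with $e^{\pm is_j}$ if $G_\br$ is not of tube type. Two elements of $T$ lie in the same $G_\br$-$Q$ double coset if and only if they have the same numbers of indices $j$ for which $\cos2s_j$ is positive, zero and negative. The same holds for $\Qb$.

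The element $w$ of Section 1 is $t_1(\pi/2)\cdots t_\ell(\pi/2)$. Since $t_j(\pi)\in K$, we see from \eqref{N} that $N=K_\bc\sqcup wK_\bc$ for tube type and $N=K_\bc$ otherwise. For tube type we have
\begin{equation}\label{w}
Dw=wD=G_\br wQ\cap G_\br w\Qb\mand wE_\pm=E_\mp.
\end{equation}
So in all cases $DN$, $E_+$ and $E_-$ are disjoint, and
\begin{equation}\label{DNQ}
(DN\cup G_\br\Qb)\cap G_\br Q=D.
\end{equation}

Every $\xi\in\fr n$ is $K$-conjugate to some $\sum a_jX_j$ with $a_j\ge0$. The $a_j$ are unique up to order, and every order occurs. Arranged as $\sigma_1(\xi)\ge\cdots\ge\sigma_\ell(\xi)$ they are continuous functions of $\xi$. The number of nonzero $a_j$ is the \emph{rank} of $\xi$, and the ranks classify the $K_\bc$-orbits in $\fr n$. The open orbit is
$$\fr n_\reg=\Ad(K_\bc)\xi_0,\qquad\xi_0=X_1+\cdots+X_\ell.$$
We have $G_\br Q=G_\br(\exp\fr n)K_\bc$ and $\exp(\sum a_jX_j)\Qb=\prod t_j(\arctan a_j)\Qb$. Hence
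\begin{equation}\label{sigma}
\exp\xi\in D\Longleftrightarrow\sigma_1(\xi)<1,\qquad\exp\xi\in E_+\Longleftrightarrow\sigma_\ell(\xi)>1.
\end{equation}

The conjugation acts on the set of parabolic subgroups and respects the duality. It preserves $D$ and $N$, and it interchanges $Q$ with $\Qb$, $E_+$ with $E_-$, and $Q$-special with $\Qb$-special orbits. So every statement below about $Q$ has a counterpart for $\Qb$.

Since $Q$ is a maximal parabolic subgroup, it has exactly one orbit of codimension one on $\cF$. Let $H_+$ be its closure, and define $H_-$ similarly for $\Qb$. These hypersurfaces are distinct, because $Q$ and $\Qb$ generate $G_\bc$.

\begin{lemma}\label{hyp}
{\rm (i)} If $H\ne H_\pm$, then $\Omega(H)\subset DN$.

{\rm (ii)} $\Omega(H_+)\subset G_\br(T\cap N)Q$.
\end{lemma}

\begin{proof}
(i) We use the notation of Section 3. Let $\beta\in\Sigma^+$ be the longest root which is a multiple of a simple root $\beta_0$ of $\Sigma$. It has multiplicity one. The circle $k_\beta(\br)$ is $K$-conjugate to $\exp i\br h_1$, so it maps onto the circle $K/[K,K]$. Therefore it generates a subgroup of finite index in $\pi_1(K)$.

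Suppose $\lambda(\beta^\vee)=0$. Then $k_\beta(\br)$ fixes $v$. Since $\langle u,v\rangle\ne0$, the character of $K$ on $\bc u$ is trivial on this circle, and so $u$ is $K_\bc$-fixed. Moreover every $f_x$ is constant on the circle, so $\Omega(H)=\Omega^0(H)$. By Proposition \ref{winding} we get $\Omega(H)\subset DN$.

For $H=H_+$ the vector $u$ is a $Q$-eigenvector in a nontrivial irreducible module, so it is not $K_\bc$-fixed. Thus $\lambda(\beta^\vee)>0$ for $H_+$, and likewise for $H_-$. It remains to show that at most two hypersurfaces have $\lambda(\beta^\vee)>0$.

Extend $\fr a$ to a $\theta$-stable Cartan subalgebra contained in the Lie algebra of $B$. Then $\beta$ is a real root, and it is a sum of simple roots whose restrictions to $\fr a$ are $0$ or $\beta_0$. If $\lambda(\beta^\vee)>0$, then $H$ has positive degree on the $\alpha$-lines for one of these simple roots $\alpha$. So $H$ meets the $\alpha$-line through $eB$. This line has no point, one point or two points outside $S_\op$, according as $\alpha$ vanishes on $\fr a$, is complex or is real. Each such point lies in an orbit of codimension one, and hence on only one hypersurface. By the theory of Satake diagrams, the simple roots restricting to $\beta_0$ are either a single root or two complex roots. So there are at most two possibilities for $H$.

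(ii) The set $\Omega(H_+)$ is a union of $G_\br$-$Q$ double cosets, and $G_\bc=UQ=KTQ$. Let $t=\prod t_j(s_j)\in\Omega(H_+)$. By Lemma \ref{rankone} (i) we have $\cos2s_j\ne0$ for all $j$. So, without changing $G_\br tQ$, we may assume $s_j\in\{0,\pi/2\}$. Then $t^{2\alpha}=\pm1$ for all $\alpha\in\Sigma$, and the same lemma excludes $-1$. Hence $t\in N$.
\end{proof}

\begin{proposition}\label{alt}
Let $S$ be a non-open $K_\bc$-orbit on $X$.

{\rm (i)} If $S^{cl}$ is $Q$-invariant, then $C^*(S)\subset G_\br Q$.

{\rm (ii)} If $S^{cl}$ is not $Q$-invariant, then $C^*(S)\subset DN\cup G_\br\Qb$.
\end{proposition}

\begin{proof}
Let $x\in C^*(S)$. We first show that $x\in G_\br Q$ if $S_{m-1}^{cl}=H_+$ for some raising sequence. By Proposition \ref{count} and Lemma \ref{hyp} (ii) we have $x\in G_\br nQ$ with $n\in N$, and $nH_+\cap S'_{m-1}\ne\emptyset$. By \eqref{closure} the hypersurface $nH_+$ contains $S_{m-1}$. So $nH_+=H_+$, and $n\in Q$ by the maximality of $Q$.

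In case (i) all the $S_k^{cl}$ are $Q$-invariant. So $S_{m-1}^{cl}=H_+$, and we are done.

In case (ii) it suffices to find a raising sequence with $S_{m-1}^{cl}\ne H_+$. For then we can apply either Lemma \ref{hyp} (i) or the first paragraph for $\Qb$. The irreducible variety $Y_0=(QS_0)^{cl}$ has larger dimension than $S_0$. Suppose that $\alpha_1,\ldots,\alpha_k$ are chosen and that $Y_k=(QS_k)^{cl}\ne\cF$. Choose $\alpha_{k+1}$ with $Y_kP_{\alpha_{k+1}}\ne Y_k$. Then $S_k^{cl}P_{\alpha_{k+1}}\ne S_k^{cl}$ and $Y_{k+1}=Y_kP_{\alpha_{k+1}}$, so both dimensions increase by one. Hence we reach $Y_k=\cF$ for some $k<m$. Complete the sequence arbitrarily. Then $QS_{m-1}^{cl}$ is dense in $\cF$, and so $S_{m-1}^{cl}\ne H_+$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}

What remains is essentially the following.

\begin{proposition}\label{main}
Let $S$ be a non-closed $K_\bc$-orbit on $X$ with $Q$-invariant closure. Then $C(S)\cap G_\br Q$ equals $D\sqcup E_+$ if $S$ is $Q$-special, and equals $D$ otherwise.
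\end{proposition}

This follows from \eqref{DC} and Lemmas \ref{middle}, \ref{outer} and \ref{list} below, in which $S$ is as in the proposition. We begin with some preparation.

Let $B_K\supset\exp\fr j_\bc$ be a Borel subgroup of $K_\bc$ whose roots include all the compact roots which are negative on $\sum_jjh_j$. Then $\Ad(B_K)\xi_0$ is open in $\fr n$. To check this well-known fact, let $\gamma\in\Delta_n^+-\{\beta_1,\ldots,\beta_\ell\}$ and let $j$ be the largest index with $\gamma(h_j)=1$. Then $\gamma-\beta_j$ is a root of $B_K$. For $k\ne j$ the weight $\gamma-\beta_j+\beta_k$ is negative on $h_j$, so it is not in $\Delta_n^+$. Hence $\ad\,\xi_0$ maps the root space of $\gamma-\beta_j$ onto that of $\gamma$. It also maps $\fr j_\bc$ onto $\bigoplus\bc X_j$.

Put $Y=QS$. Then $S$ is open in $Y$, and $Y$ is open in $S^{cl}$. By the Bruhat decomposition, $Y=(\exp\fr n)F$ with a closed $K_\bc$-orbit $F$. The center of $K_\bc$ acts on $\fr n$ by all nonzero scalars. So it contracts $Y$ onto $F$ by the $K_\bc$-equivariant map $(\exp\eta)y'\mapsto y'$. Let $y$ be the point of $F$ fixed by $B_K$. Let $P_K$ be its stabilizer in $K_\bc$, and $\fr p_y$ its isotropy algebra in $\fr g_\bc$. The set
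$$\cO=\{\eta\in\fr n\mid(\exp\eta)y\in S\}$$
is a non-empty Zariski open subset of $\fr n$, invariant under nonzero scalars. By the equivariance of the contraction it is a single orbit of $P_K\ltimes(\fr n\cap\fr p_y)$, where the second factor acts by translations. It meets $\Ad(B_K)\xi_0$, so $\xi_0\in\cO$.

Take $\Lambda\in\fr j$ such that the roots of $\fr p_y$ are those with $\gamma(\Lambda)\ge0$. Put $J=\{j\mid\beta_j(\Lambda)<0\}$. For $I\subset J$, a computation in $SL(2,\bc)$ gives
$$p_I:=\exp\Bigl(\sum_{j\in I}X_j\Bigr)y=\prod_{j\in I}t_j(\pi/4)\,y.$$
The orbits $K_\bc p_I$ and $G_\br p_I$ of these Cayley transforms are dual to each other (\cite{M1} Theorem 2). Since $p_J=(\exp\xi_0)y\in S$, we have $S\cap S'=Kp_J$. Also $J\ne\emptyset$, because $S$ is not closed. Moreover
\begin{equation}\label{pI}
p_I\notin S\quad\mbox{if }I\ne J.
\end{equation}
Otherwise $p_I\in S\cap S'=Kp_J$. But if we identify $X$ with $\Ad(U)\Lambda\subset i\fr k\oplus\fr m$, then the $\fr m$-component of $p_I$ is $-\frac12\sum_{j\in I}\beta_j(\Lambda)(X_j+\overline{X_j})$, which is shorter than that of $p_J$.

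By \eqref{closure} we have $S^{cl}\cap S'=Kp_J$. So for $x=\exp\xi$ with $\xi\in\fr n$, the set $xS\cap S'$ is an open subset of the connected compact set $Kp_J$. Therefore
\begin{equation}\label{crit}
x\in C(S)\Longleftrightarrow S^{cl}\cap S'\subset xS\Longleftrightarrow\xi_0-\Ad(K)\xi\subset\cO.
\end{equation}

In the next proof we pass to a boundary orbit by dropping one Cayley transform, as in \cite{M9} Lemma 2.3.

\begin{lemma}\label{middle}
$C(S)\cap G_\br Q\subset D\sqcup E_+$.
\end{lemma}

\begin{proof}
By \eqref{sigma} it suffices to show that $x=\exp\xi\in C(S)$ lies in $D$ if $\sigma_\ell(\xi)\le1$. Fix $k\in J$. We may assume $\xi=\sum a_jX_j$ with $0\le a_k\le1$. Put $I=J-\{k\}$ and $R=K_\bc p_I$, and consider the point $p=\exp(a_kX_k)p_I$. The orbit of $p_I$ under the copy of $SU(1,1)$ for $\beta_k$ is the disc $\{\exp(aX_k)p_I\mid|a|<1\}$, so $p\in{R'}^{cl}$. On the other hand,
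$$x^{-1}p=\exp\Bigl(\sum_{j\in I}(1-a_j)X_j\Bigr)y$$
lies in the closure of $(\exp\fr j_\bc)p_I\subset R$. Together with \eqref{pI} this shows that
\begin{equation}\label{R}
R\subset Y-S\mand xR^{cl}\cap{R'}^{cl}\ne\emptyset.
\end{equation}

Now replace $R$ by an orbit of maximal dimension satisfying \eqref{R}. We claim that $xR^{cl}\cap{R'}^{cl}\subset R'$. Otherwise $xR^{cl}$ meets $R'_1$ for an orbit $R_1\ne R$ with $R\subset R_1^{cl}$. Since $xR^{cl}\subset S^{cl}$, we have $R_1\subset S^{cl}$ by \eqref{closure}. The closed set $S^{cl}-Y$ does not contain $R$, so $R_1\subset Y$. Finally $R_1\ne S$, because $xR^{cl}$ is disjoint from $xS$, which contains $S^{cl}\cap S'$ by \eqref{crit}. Thus $R_1$ satisfies \eqref{R}, contradicting the maximality.

So $xR^{cl}\cap R'$ is non-empty and compact, and $x\in C^*(R)$. The orbit $R$ is not open, and $R^{cl}$ is not $Q$-invariant because $QR=Y$. Proposition \ref{alt} (ii) and \eqref{DNQ} give $x\in D$.
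\end{proof}

\begin{lemma}\label{outer}
If $\fr n_\reg\subset\cO$, then $E_+\subset C(S)$. Otherwise $E_+\cap C(S)=\emptyset$.
\end{lemma}

\begin{proof}
Put $\fr n_{>1}=\{\xi\in\fr n\mid\sigma_\ell(\xi)>1\}$. This is a connected set. We first show that for $x=\exp\xi$ with $\xi\in\fr n_{>1}$, the translate $xR$ of any $K_\bc$-orbit $R$ is transversal to $S'$. We may assume $\xi=\sum a_jX_j$ with all $a_j>1$.

Let $\kappa$ be the Killing form, and put $|a|^2=-\kappa(a,\theta\overline a)$ for $a\in\fr g_\bc$. At $z\in xR\cap S'$ we have to show that $\fr g_\br+\Ad(x)\fr k_\bc+\fr p_z=\fr g_\bc$. Let $\eta$ be orthogonal to the left hand side for ${\rm Im}\,\kappa$. Then $\eta\in\fr g_\br\cap\Ad(x)\fr m_\bc$, and $\eta$ lies in the nilradical of $\fr p_z$. The first condition gives
$$\eta=b+[\xi,\overline b]+\overline b\quad\mbox{with }b\in\fr n\mbox{ and }[\xi,\overline b]\in\fr k.$$
Write $b=b_1+b_2$, where $b_r$ has the eigenvalue $r$ under $\ad\sum h_j$. Since $[\xi,b_r]=0$ and $[\xi,\overline\xi]=\sum a_j^2h_j$, we have
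$$|[\xi,\overline{b_r}]|^2=\kappa([[\xi,\overline\xi],b_r],\overline{b_r})\ge r\,\sigma_\ell(\xi)^2|b_r|^2.$$
The vector $[\xi,\overline{b_r}]$ has the eigenvalue $2-r$, and the conjugation reverses the sign of the eigenvalues. As $[\xi,\overline b]$ is real, we get $[\xi,\overline{b_1}]=0$, and so $b_1=0$. Since $\eta$ is nilpotent,
$$0=\kappa(\eta,\eta)=2|b|^2-|[\xi,\overline b]|^2\le2(1-\sigma_\ell(\xi)^2)|b|^2.$$
Hence $\eta=0$, which proves the transversality.

By \eqref{crit}, $\exp\xi\notin C(S)$ if and only if $(\exp\xi)R$ meets $S'$ for some orbit $R\subset S^{cl}-S$. By the transversality this is an open condition on $\xi\in\fr n_{>1}$. It is also a closed condition, by the last form of \eqref{crit} and the compactness of $K$. So either $E_+\subset C(S)$ or $E_+\cap C(S)=\emptyset$.

Suppose $E_+\subset C(S)$ and let $\eta\in\fr n_\reg$. For large $r>0$ we have $\xi=\xi_0-r\eta\in\fr n_{>1}$. So $r\eta\in\cO$ by \eqref{crit}, and $\eta\in\cO$. Conversely suppose $\fr n_\reg\subset\cO$. For large $r$ we have $\xi_0-\Ad(K)(r\xi_0)\subset\fr n_\reg$, since $K$ is compact. So $\exp r\xi_0\in E_+\cap C(S)$.
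\end{proof}

\begin{lemma}\label{list}
$\fr n_\reg\subset\cO$ if and only if $S$ is $Q$-special.
\end{lemma}

\begin{proof}
Suppose that $S$ is $Q$-special. Since $\xi_0\in\cO$, it suffices to see that $P_K$ is transitive on $\fr n_\reg$, or equivalently that the stabilizer of $\xi_0$ in $K_\bc$ is transitive on $F$. This is trivial in case (a). In case (b), $\fr n_\reg$ consists of the $p\times q$ matrices of rank $q$, and $P_K$ induces all left multiplications by $GL(p,\bc)$. In cases (c) and (d) the stabilizer acts on $F$ through a group containing $Sp(n,\bc)$ and $SO(2n-1,\bc)$, respectively, and these groups are transitive on $F$.

Conversely suppose that $\fr n_\reg\subset\cO$ and that $F$ is not a point. Let $\Psi$ be the set of simple roots for the Borel subgroup $B_K\exp\fr n$, and let $\alpha_0$ be its unique noncompact element. The other simple roots are nonnegative on $\Lambda$, and not all of them vanish on $\Lambda$. Let $\Psi_1\subsetneq\Psi$ be the connected component of $\alpha_0$ in the subdiagram
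$$\{\alpha_0\}\cup\{\alpha\in\Psi\mid\alpha(\Lambda)=0\}.$$
It defines a simple subalgebra $\fr g_1\subset\fr g_\br$ of Hermitian type. Let $\ell_1$ be its real rank and put $\fr n_1=\fr n\cap(\fr g_1)_\bc$. Then $\fr n_1$ is the eigenspace of $\ad\Lambda$ in $\fr n$ for the lowest eigenvalue $\alpha_0(\Lambda)$, which is negative because $J\ne\emptyset$.

Let ${\rm pr}:\fr n\to\fr n_1$ be the projection along the other eigenspaces. Its kernel contains $\fr n\cap\fr p_y$ and is $P_K$-invariant, and $P_K$ acts on the quotient through the centralizer of $\Lambda$ in $K_\bc$. So ${\rm pr}(\cO)$ is a single orbit of this centralizer, and it is open in $\fr n_1$. Hence
\begin{equation}\label{rank}
{\rm pr}(\eta)\mbox{ has rank $\ell_1$ for every }\eta\in\fr n_\reg.
\end{equation}

If $\fr g_\br=\fr{sp}(\ell,\br)$, then ${\rm pr}$ takes a symmetric matrix to a proper diagonal block. Such a block of an invertible matrix can be singular, so \eqref{rank} fails. If $\fr g_\br=\fr{so}(2,2p-1)$ with $p\ge2$, then the short root in $\Delta_n^+$ is the sum of all the simple roots. Its root vector has rank two and is annihilated by ${\rm pr}$, so \eqref{rank} fails again.

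In the remaining cases all roots have the same length, and the Weyl group $W_K$ of $K$ is transitive on $\Delta_n^+$. Apply \eqref{rank} to the conjugates of $\xi_0$ under $N_K(\fr j)$. It shows that for every $\omega\in W_K$ exactly $\ell_1$ of the roots $\omega\beta_1,\ldots,\omega\beta_\ell$ belong to $\fr n_1$. Averaging over $W_K$ we get
\begin{equation}\label{ratio}
\dim\fr n_1/\ell_1=\dim\fr n/\ell.
\end{equation}
The proper connected subdiagrams containing $\alpha_0$ give the following table, where $\nu(n)$ is the largest odd integer not exceeding $n$.
$$\begin{array}{l|c|l|c}
\fr g_\br & \dim\fr n/\ell & \fr g_1 & \dim\fr n_1/\ell_1\\ \hline
\fr{su}(p,q),\ p\ge q & p & \fr{su}(p',q'),\ p'\le p,\ q'\le q & \max(p',q')\\ \hline
\fr{so}^*(2n),\ n\ge5 & \nu(n) & \fr{su}(k,1),\ k\le n-1 & k\\
 & & \fr{so}^*(2k),\ 3\le k\le n-1 & \nu(k)\\ \hline
\fr{so}(2,2n),\ n\ge3 & n & \fr{su}(k,1),\ k\le n & k\\ \hline
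{\rm EIII} & 8 & \fr{su}(k,1),\ k\le5 & k\\
 & & \fr{so}(2,8) & 4\\ \hline
{\rm EVII} & 9 & \fr{su}(k,1),\ k\le6 & k\\
 & & \fr{so}(2,10) & 5
\end{array}$$
For $\fr{su}(p,q)$, the equality \eqref{ratio} means $p'=p$ or $q'=q=p$, which is (b). For $\fr{so}^*(2n)$ it means that $n$ is even and $k=n-1$. Then $\Psi-\Psi_1$ is one end of the diagram of $\fr{sl}(n,\bc)\subset\fr k_\bc$, which is (c). For $\fr{so}(2,2n)$ it means $k=n$. Then $\Psi-\Psi_1$ is one of the two spin nodes, which is (d). For EIII and EVII it never holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
(i) If $S$ is the closed $Q$-orbit, then clearly $G_\br Q\subset C(S)$. The converse is Proposition \ref{alt} (i). The same argument applies to $\Qb$.

(ii) By Lemma \ref{NS} and Proposition \ref{main} (for $Q$ and for $\Qb$) we have $C(S)\cap DN=DN_S$ and $E_S\subset C(S)$. So it suffices to prove $C(S)\subset DN\cup E_S$.

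First let $S$ be non-open. If $S^{cl}$ is invariant under neither $Q$ nor $\Qb$, then Proposition \ref{alt} (ii) gives
$$C(S)\subset(DN\cup G_\br\Qb)\cap(DN\cup G_\br Q)=DN.$$
If $S^{cl}$ is $Q$-invariant, then $S$ is not closed, since it is of nonholomorphic type. So Propositions \ref{alt} (i) and \ref{main} give $C(S)\subset D\cup E_S$. The case of $\Qb$ is the same.

Next let $S$ be open. By Lemmas \ref{open} and \ref{hyp},
$$C(S)\subset(T\cap N)(G_\br Q\cup G_\br\Qb).$$
The group $T\cap N$ normalizes $G_\br$, so it preserves the unique closed $G_\br$-orbit $S'$. Hence $C(S)$ is left $(T\cap N)$-invariant. Since $S^{cl}=X$, Proposition \ref{main} applies to both $Q$ and $\Qb$. With \eqref{w} it gives
$$C(S)\subset(T\cap N)(D\cup E_S)\subset DN\cup E_+\cup E_-.$$
By the same proposition $C(S)\cap(E_+\cup E_-)=E_S$. This completes the proof.
\end{proof}

\section{$SU(2,2)$-case}

Let $G_\br=SU(2,2)\subset G_\bc=SL(4,\bc)$. Write $\bc^4=U_+\oplus U_-$ as an orthogonal sum of a positive and a negative plane, and let $Q$ and $\Qb$ be the stabilizers of $U_+$ and $U_-$. For $x\in G_\bc$ put $V_\pm=xU_\pm$. The four domains are distinguished by the signs of the definite planes $V_\pm$:
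$$\begin{array}{c|cccc}
 & D & E_+ & E_- & Dw\\ \hline
V_+ & + & + & - & -\\
V_- & - & + & - & +
\end{array}$$

First let $X=P^3(\bc)$ and let $S$ be the open orbit, which consists of the lines contained in neither $U_+$ nor $U_-$. It is both $Q$-special and $\Qb$-special. The dual orbit $S'$ consists of the null lines. So $x\in C(S)$ exactly when $V_+$ and $V_-$ are both definite, and
$$C(S)=D\sqcup Dw\sqcup E_+\sqcup E_-.$$

The extra components also occur for orbits which are neither open nor closed. Let $X$ be the five dimensional manifold of flags $W_1\subset W_3\subset\bc^4$ with $\dim W_j=j$, and consider the dual orbits
\begin{align*}
S&=\{(W_1,W_3)\mid U_+\subset W_3,\ W_1\not\subset U_+,\ W_1\not\subset U_-\},\\
S'&=\{(W_1,W_3)\mid W_1\mbox{ is null and $W_3$ has signature }(2,1)\}.
\end{align*}
The orbit $S$ has dimension three. It is $Q$-special, with
$$F=\{(W_1,U_+\oplus W_1)\mid W_1\subset U_-\}\cong P^1(\bc).$$
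If $V_+$ is positive, then $xS\cap S'$ is identified with the set of null lines not contained in $V_-$. This set is compact exactly when $V_-$ is definite, of either sign. This agrees with the equality $C(S)=D\sqcup E_+$ given by Theorem \ref{thmB}.

\end{document}
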